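# An elementary proof of existence for the spherically symmetric isentropic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrecker proved that the isentropic Euler equations in $\mathbb R^n$ have a global, spherically symmetric, finite-energy weak solution for every $\gamma>1$ and all spherically symmetric data of finite energy. We give a short, self-contained proof. A system of ordinary differential equations and two averages produce a subsolution with the given data. One explicit oscillation, iterated, turns it into a solution. The proof uses no parabolic theory, entropy pairs, higher integrability or compensated compactness.

## 1. Introduction

Fix $n\ge1$, $\gamma>1$ and $\kappa>0$, and let $p(\rho)=\kappa\rho^\gamma$. Write $r=|x|$ and $\mathbf e=x/r$. Consider the linear system
$$
\rho_t+\operatorname{div}\mathbf m=0,\qquad \mathbf m_t+\operatorname{div}\Pi=0,\qquad (\rho,\mathbf m)|_{t=0}=(\rho_0,\rho_0\mathbf u_0). \tag{1}
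$$
It is always understood weakly, with test functions in $C_c^\infty([0,\infty)\times\mathbb R^n)$ and with the initial terms included.

A *finite-energy weak solution* of the Euler equations is a pair $(\rho,\mathbf u)\in L^1_{loc}((0,\infty)\times\mathbb R^n)$ with $\rho\ge0$ such that (1) holds with
$$
\mathbf m=\rho\mathbf u,\qquad \Pi=\rho\,\mathbf u\otimes\mathbf u+p(\rho)I,
$$
and such that, for almost every $t$,
$$
E(t)=\int_{\mathbb R^n}\Big(\frac12\rho|\mathbf u|^2+\frac{p(\rho)}{\gamma-1}\Big)dx<\infty .
$$
This is Definition 1.1 of [S].

**Theorem 1.** *Let $\rho_0=\rho_0(r)\ge0$ and $\mathbf u_0=u_0(r)\mathbf e$ be locally integrable, with finite energy $E_0$. Then there is a finite-energy weak solution of the form $\rho=\rho(t,r)$, $\mathbf u=u(t,r)\mathbf e$. With $m=\rho u$, it satisfies*
$$
\begin{aligned}
&\iint(\rho\varphi_t+m\varphi_r)\,r^{n-1}dr\,dt+\int\rho_0\,\varphi(0,r)\,r^{n-1}dr=0,\\
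&\iint\Big(m\varphi_t+\frac{m^2}{\rho}\varphi_r+p(\rho)\Big(\varphi_r+\frac{n-1}{r}\varphi\Big)\Big)r^{n-1}dr\,dt+\int\rho_0u_0\,\varphi(0,r)\,r^{n-1}dr=0
\end{aligned}\tag{2}
$$
*for all $\varphi\in C_c^\infty([0,\infty)^2)$, with $\varphi(t,0)=0$ in the second identity. Moreover, $E(t)\le C(n,\gamma)E_0$ for almost every $t$.*

The data may be unbounded, contain vacuum and have infinite mass.

### Previous results

Chen [C] constructed global solutions for a class of bounded data modelling outgoing blast waves. LeFloch and Westdickenberg [LW] introduced a finite-energy compactness framework for $1<\gamma\le5/3$, which Chen and Perepelitsa developed in [CP1].

Chen and Perepelitsa [CP2], for $\gamma\le3$, and Chen and Schrecker [CS], for all $\gamma>1$, constructed vanishing viscosity limits. They proved (2) for test functions that also satisfy $\varphi_r(t,0)=0$. Schrecker [S] removed this restriction by new estimates up to the origin. The existence statement in Theorem 1 is his main theorem. Chen and Wang [CW] developed another approach, through the Navier–Stokes equations, and treated positive far-field density.

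To my knowledge, every existing proof solves a viscous system globally, establishes higher integrability and entropy dissipation estimates, and then invokes a compensated compactness theorem.

### What is new

The contribution is a proof that needs none of these steps. It quotes only textbook facts about ordinary differential equations, weak compactness and integration. It treats all $\gamma>1$ together and has two parts.

1. A model of finitely many concentric pistons gives, in the weak limit, a solution of (1) whose stress $\Pi$ may be too large. Averaging over Galilean boosts and clock speeds makes it continuous and free of vacuum, *without changing the initial data* (Section 3).
2. The excess stress is absorbed by thin, dense, fast shells of gas. These carry momentum flux of order one, but almost no mass, momentum or pressure (Section 4).

The theorem of [S] asserts no entropy or energy inequality, and none is claimed for the solutions built here. That paper also shows that the viscosity limits of [CP2, CS] satisfy (2) without restriction. Section 5 recovers this further fact in a few lines, and is not used for Theorem 1. The auxiliary higher integrability estimate of [S] is neither needed nor reproved.

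### Sources of the ideas

Passing from subsolutions to solutions by localized plane waves is the convex integration method of De Lellis and Székelyhidi [DS]. Wiedemann [W] used it to prove existence for the incompressible equations; see also the recent preprint [G]. Compressible subsolutions are built from weak limits in [CVY1, BM], where solutions are obtained for a dense set of data. Other one-dimensional convex integration schemes appear in [CVY2, K]. The piston model is the classical Lagrangian scheme [NR], in semi-discrete form and without artificial viscosity. The space-time matrix notation follows Serre [Se].

If $E_0=0$, the zero solution proves Theorem 1. We assume from now on that $E_0>0$.

## 2. The radial form of the equations

Call $(\rho,\mathbf m,\Pi)$ *radial* if it is equivariant under $O(n)$. This means that
$$
\mathbf m=m\,\mathbf e,\qquad \Pi=\alpha\,\mathbf e\otimes\mathbf e+\beta\,(I-\mathbf e\otimes\mathbf e),
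$$
where $\rho,m,\alpha,\beta$ depend only on $(t,r)$. Let $A(r)=|\mathbb S^{n-1}|r^{n-1}$ and put
$$
R=A\rho,\qquad M=Am,\qquad Q=A\alpha+\int_r^\infty A'(y)\,\beta(t,y)\,dy. \tag{3}
$$
For $n=1$, the function $\beta$ plays no role. If $\Pi\ge0$, then Tonelli's theorem and $rA'=(n-1)A$ give
$$
\int_0^\infty Q\,dr=\int_{\mathbb R^n}\operatorname{tr}\Pi\,dx. \tag{4}
$$

The following reduction is standard; compare the appendix of [S].

**Lemma 2.** *Let $(\rho,\mathbf m,\Pi)\in L^1_{loc}([0,\infty)\times\mathbb R^n)$ be radial, with $0\le\Pi\in L^\infty_tL^1_x$. Then (1) holds if and only if*
$$
\begin{aligned}
&\iint(R\varphi_t+M\varphi_r)\,dr\,dt+\int A\rho_0\,\varphi(0,r)\,dr=0,\\
&\iint(M\varphi_t+Q\varphi_r)\,dr\,dt+\int A\rho_0u_0\,\varphi(0,r)\,dr=0
\end{aligned}\tag{5}
$$
*for the same test functions as in (2).*

*Proof.* For a vector test function $\phi$, let $\varphi(t,r)$ be the mean of $\omega\cdot\phi(t,r\omega)$ over $\omega\in\mathbb S^{n-1}$. This function is smooth and vanishes at $r=0$. The spherical mean of $\mathbf e\cdot\partial_r\phi$ is $\varphi_r$. By the divergence theorem, that of $\operatorname{div}\phi$ is $(A\varphi)_r/A$. Hence, using Fubini's theorem in the last step,
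$$
\int\mathbf m\cdot\phi_t\,dx=\int M\varphi_t\,dr,\qquad
\int\Pi:\nabla\phi\,dx=\int(A\alpha\varphi_r+A'\beta\varphi)\,dr=\int Q\varphi_r\,dr.
$$
For a scalar test function, take its spherical mean. Thus (5) implies (1).

Conversely, test (1) with $\varphi(t,|x|)$ and, when $\varphi(t,0)=0$, with $\varphi(t,|x|)\mathbf e$. These functions are Lipschitz, so they are admissible by mollification. ∎

Define the order-preserving linear operator
$$
\mathcal Lf=Af+\int_r^\infty A'f\,dy.
$$
The Euler stress has $\alpha=\rho u^2+p$ and $\beta=p$. For this stress, (5) is exactly (2). We must therefore solve (5) and make the *defect*
$$
S=Q-\frac{M^2}{R}-\mathcal L\,p(R/A)
$$
vanish.

Let $\Omega=(0,\infty)^2$. A *box* is a set $[t_1,t_2]\times(0,r_2]$ with $t_1>0$.

**Definition.** A *subsolution* is a solution $U=(R,M,Q)\in L^1_{loc}([0,\infty)^2)$ of (5) such that

- $R$, $M$, $Q$ and $S$ are continuous on $\Omega$;
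- $R/A$ and $S$ have positive infimum on every box;
- $\sup_{t>0}\int Q\,dr<\infty$.

## 3. A subsolution exists

In this section $C$ depends only on $n$ and $\gamma$. We write
$$
T=\begin{pmatrix}\rho&\mathbf m^{\top}\\ \mathbf m&\Pi\end{pmatrix},\qquad J=\begin{pmatrix}0&0\\0&I\end{pmatrix},
$$
and compare symmetric matrices as quadratic forms.

**Lemma 3.** *Suppose that $\rho_0\not\equiv0$ has compact support, and let $K\ge1$. Then (1) has a radial solution $T\in L^\infty_tL^1_x$ such that*
$$
T\ge Kp(\rho)J,\qquad \int\operatorname{tr}\Pi\,dx\le CKE_0\qquad\text{for a.e. }t, \tag{6}
$$
*and $\rho$ is positive and continuous on $(0,\infty)\times\mathbb R^n$.*

*Proof. Step 1: pistons.* Choose $0=r_0<r_1<\dots<r_N$ so that each shell $D_i=\{r_{i-1}<|x|<r_i\}$ has initial mass $\mu=\|\rho_0\|_{L^1}/N$. Keep $r_0=0$, and let the other radii move according to
$$
\mu\ddot r_i=A(r_i)(p_i-p_{i+1}),\qquad \mu\dot r_i(0)=\int_{D_i(0)}\rho_0u_0\,dx, \tag{7}
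$$
where $p_i=Kp(\mu/|D_i|)$ and $p_{N+1}=0$.

Since $\frac{d}{dt}(|D_i|p_i)=-(\gamma-1)p_i\frac{d}{dt}|D_i|$, summation by parts shows that
$$
H=\sum_{i=1}^N\Big(\frac\mu2\dot r_i^2+\frac{|D_i|p_i}{\gamma-1}\Big)
$$
is conserved. Jensen's inequality at $t=0$ gives $H\le KE_0$. So the speeds are bounded above and the volumes $|D_i|$ are bounded below, and the solution of (7) is global.

Let $\sigma_r$ be the uniform probability measure on $\{|x|=r\}$. Let $\varrho^N$ equal $\mu/|D_i|$ on $D_i(t)$ and zero outside the shells. Put
$$
T^N=\mu\sum_i(1,\dot r_i\mathbf e)\otimes(1,\dot r_i\mathbf e)\,\sigma_{r_i}+Kp(\varrho^N)J.
$$
The sum describes particles subject to the force $\mu\sum_i\ddot r_i\mathbf e\,\sigma_{r_i}$. By (7), this force equals $-\nabla(Kp(\varrho^N))$. Thus the measure $T^N$ solves the two equations in (1) exactly, with data $\mu\sum_i(1,\dot r_i(0)\mathbf e)\,\sigma_{r_i(0)}$. At each time its density has mass $\|\rho_0\|_{L^1}$, and $\operatorname{tr}\Pi^N$ has mass at most $CH$.

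*Step 2: the weak limit.* On every ball centred at the origin, the masses of $\mu\sum_i\sigma_{r_i}$ and $\varrho^N$ differ by at most $\mu$. At $t=0$ the same holds with $\rho_0$ in place of $\varrho^N$. Also at $t=0$, the integrals of $\mu\sum_i\dot r_i\sigma_{r_i}$ and $\rho_0u_0$ over such a ball differ by at most
$$
\max_i\int_{D_i(0)}\rho_0|u_0|\,dx\le(2\mu E_0)^{1/2}.
$$
Take spherical means of test functions and integrate by parts in $r$. As $N\to\infty$, we find that $\mu\sum_i\sigma_{r_i}-\varrho^N\to0$ and that the data converge to $(\rho_0,\rho_0\mathbf u_0)$, in the sense of distributions.

Along a subsequence, $T^N$ converges weakly-$*$ to a bounded family of finite matrix-valued measures $T^\infty(t)$, and $\varrho^N$ converges weakly-$*$ in $L^\infty_tL^\gamma_x$. The latter limit is the density $\rho^\infty$ of $T^\infty$. The limit $T^\infty$ is radial and solves (1). It satisfies (6), in the sense of measures, by weak lower semicontinuity of convex integrals.

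The first equation of (1) shows that $\rho^\infty$ has a representative that is weakly continuous in $t$ with values in $L^\gamma$. Its mass is constant, as one sees by testing with cut-offs $\chi(x/L)$ and letting $L\to\infty$.

*Step 3: Galilean averaging.* For $v\in\mathbb R^n$, let $B_v=\begin{pmatrix}1&0\\v&I\end{pmatrix}$. The boost $B_vT^\infty(t,x-tv)B_v^\top$ has components
$$
\rho^\infty,\qquad \mathbf m^\infty+\rho^\infty v,\qquad \Pi^\infty+\mathbf m^\infty\otimes v+v\otimes\mathbf m^\infty+\rho^\infty v\otimes v,
$$
each translated by $tv$. By the chain rule it solves (1) with data $(\rho_0,\rho_0\mathbf u_0+\rho_0v)$.

Average the boosts against a centred isotropic Gaussian probability density $G(v)$. The result is the radial function
$$
T(t,x)=t^{-n}\int G(v)\,B_v\,T^\infty(t,dy)\,B_v^\top,\qquad v=\frac{x-y}{t}.
$$
Since $G$ has mean zero, $T$ solves (1) with the original data. Since $B_vJB_v^\top=J$, Jensen's inequality gives $T\ge Kp(\rho)J$.

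The integral of $\operatorname{tr}\Pi$ has increased by $\|\rho_0\|_{L^1}\int|v|^2G\,dv$, and we choose $G$ so narrow that this is at most $E_0$. Finally, $\rho(t)$ is the convolution of $\rho^\infty(t)$ with $t^{-n}G(\cdot/t)$. By the end of Step 2, it is positive and jointly continuous for $t>0$. ∎

**Proposition 4.** *For any data as in Theorem 1 with $E_0>0$, there is a subsolution with $\sup_t\int Q\,dr\le CE_0$.*

*Proof. Step 1: superposition.* Split $\mathbb R^n$ into a ball and successive bounded annuli, numbered $j=1,2,\dots$, so that the data have energy at most $2^{-\gamma(j-1)}E_0$ in the $j$th piece. Apply Lemma 3 to the data in that piece, with
$$
K_j=8\cdot2^{(\gamma-1)j}.
$$
Call the result $T_j$, taking $T_j=0$ if the piece has no mass. By convexity,
$$
P:=\sum_jK_j\,p(\rho_j)=8\sum_j2^{-j}p(2^j\rho_j)\ge8\,p\Big(\sum_j\rho_j\Big). \tag{8}
$$
By (6),
$$
n\int P\,dx\le\sum_j\int\operatorname{tr}\Pi_j\,dx\le CE_0.
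$$
So $\sum_j\operatorname{tr}T_j$ is locally integrable. As $T_j\ge0$, the series $T=\sum_jT_j$ converges in $L^1_{loc}([0,\infty)\times\mathbb R^n)$.

The sum is a radial solution of (1) with $\rho>0$ and $T\ge PJ$. This inequality says that $\alpha\ge m^2/\rho+P$ and $\beta\ge P$. By Lemma 2 and (4), the functions (3) therefore solve (5) and satisfy
$$
Q\ge M^2/R+\mathcal LP,\qquad \int Q\,dr\le CE_0\qquad\text{a.e.}
$$

*Step 2: averaging the clock speed.* For $\lambda>0$, the triple $(R,\lambda M,\lambda^2Q)(\lambda t,r)$ solves (5) with $\lambda u_0$ in place of $u_0$. Take a probability density $\theta\in C_c^\infty((\frac12,\frac32))$ with mean $1$, and set
$$
(\bar R,\bar M,\bar Q)(t,r)=\int(R,\lambda M,\lambda^2Q)(\lambda t,r)\,\theta(\lambda)\,d\lambda.
$$
This triple solves (5) with the original data. Its density is $\bar\rho=\bar R/A=\sum_j\bar\rho_j$, where
$$
\bar\rho_j(t,x)=\int\rho_j(\lambda t,x)\,\theta(\lambda)\,d\lambda
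$$
is continuous on $(0,\infty)\times\mathbb R^n$. The Cauchy–Schwarz and Jensen inequalities, the bound $\lambda^2\ge\frac14$, and the convexity inequality in (8) give
$$
\bar Q-\frac{\bar M^2}{\bar R}\ \ge\ \frac14\,\mathcal L\sum_jK_j\,p(\bar\rho_j)\ \ge\ 2\,\mathcal L\,p(\bar\rho)\qquad\text{a.e.} \tag{9}
$$
Moreover, $\int\bar Q\,dr$ and $\int Ap(\bar\rho)\,dr$ are at most $CE_0$ for every $t>0$.

*Step 3: continuity.* The substitution $\tau=\lambda t$ shows that $\bar R,\bar M,\bar Q$ are smooth functions of $t>0$ with values in $L^1_{loc}(dr)$. The equations $\bar M_r=-\bar R_t$ and $\bar Q_r=-\bar M_t$ then show that $\bar M$ and $\bar Q$ are continuous in $t$ with values in $W^{1,1}_{loc}(dr)$. Hence they are continuous on $\Omega$.

By (9), $AK_j\,p(\bar\rho_j)\le4\bar Q$. So $\bar\rho_j=O(K_j^{-1/\gamma})$ on each compact subset of $\Omega$. These bounds are summable, and so $\bar R$ is continuous. The function $\mathcal Lp(\bar\rho)$ is continuous too, because $\int_L^\infty A'p(\bar\rho)\,dy\le CE_0/L$ uniformly in $t$. Thus the defect $\bar S$ is continuous.

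*Step 4: positivity.* At least one $\bar\rho_j$ is positive and continuous on all of $(0,\infty)\times\mathbb R^n$. So on any box $[t_1,t_2]\times(0,r_2]$ we have $\bar\rho\ge c$ for some $c>0$. On that box, (9) gives
$$
\bar S\ge\mathcal Lp(\bar\rho)\ge p(c)\Big(A(r)+\int_r^{r_2}A'\,dy\Big)=p(c)A(r_2)>0.
$$
Hence $(\bar R,\bar M,\bar Q)$ is a subsolution. ∎

## 4. Removing the defect

Write $\|f\|=\iint_\Omega e^{-t}|f|\,dr\,dt$. Every subsolution has $\|S\|<\infty$, because $0<S\le Q$.

**Lemma 5.** *Let $U$ be a subsolution and let $0<\varepsilon<1$. Then there is a subsolution $\tilde U$ such that*
$$
\|\tilde S\|+\|\tilde R-R\|+\|\tilde M-M\|<\varepsilon,\qquad \tilde R\ge(1-\varepsilon)R, \tag{10}
$$
$$
\int\tilde Q\,dr=\int Q\,dr\ \text{ for all }t>0,\qquad \|\tilde Q-Q\|\le2\|S\|. \tag{11}
$$

*Proof.* Choose $a\in C_c^\infty(\Omega)$ with $0\le a<S$ and $\|S-a\|<\varepsilon/2$. Let $W$ be a box containing $\operatorname{supp}a$. Then $c_0:=\inf_W(S-a)>0$.

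*Step 1: the wave.* Let $s$ be a large speed and put $\ell=s^{-2-1/\gamma}$. Choose a smooth $1$-periodic function $g$ with mean $1$ such that $0\le g\le2/\ell$ and $g=0$ on $[\ell,1]$. For a frequency $\nu\ge1$, set
$$
\xi=\nu(r-st),\qquad h=s^{-2}a\,\big(g(\xi)-1\big),\qquad U^*=U+h\,(1,s,s^2).
$$
In Steps 1 and 2, constants may depend on $U$, $a$ and $W$, but not on $s$ or $\nu$. On $\operatorname{supp}a$, the functions $R^{\pm1}$, $A^{\pm1}$, $A'$ and $u=M/R$ are bounded. We have
$$
-s^{-2}a\le h\le Cs^{1/\gamma},
$$
so $R^*\ge(1-\varepsilon/2)R$ for large $s$.

The set $Z=\operatorname{supp}a\cap\{g(\xi)\ne0\}$ meets each line $t=\text{const}$ in a set of length at most $C\ell$. Outside $Z$ we have $h=-s^{-2}a$. Therefore $\|h\|\le Cs^{-2}$, and
$$
\|R^*-R\|+\|M^*-M\|\le C/s. \tag{12}
$$

*Step 2: its defect.* Put $q=p((R+h)/A)-p(R/A)$. The identity
$$
\frac{(M+sh)^2}{R+h}=\frac{M^2}{R}+s^2h-(s-u)^2\frac{Rh}{R+h}
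$$
shows that the defect of $U^*$ is
$$
S^*=S+b-\int_r^\infty A'q\,dy,\qquad\text{where}\quad b=(s-u)^2\frac{Rh}{R+h}-Aq.
$$
There are two cases.

- Where $h\le0$, both $h$ and $q$ are $O(s^{-2})$, so $b=s^2h+O(1/s)$. Thus $-a-C/s\le b\le C/s$ there, and $b=-a+O(1/s)$ outside $Z$.
- Where $h>0$, which happens only in $Z$, we have $p((R+h)/A)\le Cs$. Convexity gives
$$
0\le q\le\frac hA\,p'\Big(\frac{R+h}{A}\Big)=\frac{\gamma h}{R+h}\,p\Big(\frac{R+h}{A}\Big)\le Cs\,\frac{h}{R+h}.
$$
Since $(s-u)^2R$ is of order $s^2$, it follows that $0\le b\le Cs^2$ there, for large $s$.

These bounds also give $\int_0^\infty A'|q|\,dy\le C(s^{-2}+s\ell)\le C/s$ for every $t$. Outside $W$ we have $S^*=S$ and $a=0$. Consequently
$$
S^*\ge c_0-C/s\ \text{ on }W,\qquad \|S^*-(S-a)\|\le C(s^{-1}+s^2\ell)\le Cs^{-1/\gamma}.
$$
In view of (12), we can fix $s$ so large that, for all $\nu\ge1$,
$$
S^*\ge c_0/2\ \text{ on }W,\qquad \|S^*\|+\|R^*-R\|+\|M^*-M\|<3\varepsilon/4. \tag{13}
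$$

*Step 3: restoring the equations.* Since $g-1$ has mean zero, there is a smooth periodic $\Gamma$ with $\Gamma'''=g-1$. Define
$$
\Psi=s^{-2}\nu^{-3}a\,\Gamma(\xi),\qquad \tilde U=U+(\Psi_{rrr},\,-\Psi_{trr},\,\Psi_{ttr}).
$$
As $\Psi\in C_c^\infty(\Omega)$, the triple $\tilde U$ solves (5), and $\int(\tilde Q-Q)\,dr=0$ for every $t$.

By the product rule, $\tilde U-U^*$ is supported in $\operatorname{supp}a$ and tends to zero uniformly as $\nu\to\infty$. On $\operatorname{supp}a$, the values of $U^*$ lie in a compact subset of $\{R>0\}$ that does not depend on $\nu$. Hence $\tilde S-S^*$, which vanishes outside $W$, also tends to zero uniformly. By (13) and the lower bound on $R^*$, for large $\nu$ the triple $\tilde U$ is a subsolution satisfying (10).

Finally, $Q^*-Q=s^2h\ge-a\ge-S+c_0$ on $\operatorname{supp}a$. So $\tilde Q-Q\ge-S$ everywhere for large $\nu$. Since $\tilde Q-Q$ has integral zero in $r$, we obtain $\int|\tilde Q-Q|\,dr\le2\int S\,dr$. This proves (11). ∎

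**Proof of Theorem 1.** Let $U_1$ be the subsolution of Proposition 4. Obtain $U_{k+1}$ from $U_k$ by Lemma 5 with $\varepsilon=2^{-k}$. By (10) and (11),
$$
\sum_k\|S_k\|<\infty,\qquad \sum_k\|U_{k+1}-U_k\|<\infty.
$$
So $S_k\to0$ almost everywhere, and $U_k$ converges almost everywhere and in $L^1_{loc}([0,\infty)^2)$ to a solution $U=(R,M,Q)$ of (5). Moreover,
$$
R\ge R_1\prod_{k\ge1}(1-2^{-k})>0. \tag{14}
$$

For almost every $t$, the right side of
$$
Ap(R_k/A)\le Q_k\le Q_1+\sum_j|Q_{j+1}-Q_j|
$$
is integrable in $r$. Also $A'(y)\le(n-1)A(y)/r$ for $y\ge r$. Dominated convergence therefore gives $\mathcal Lp(R_k/A)\to\mathcal Lp(R/A)$ almost everywhere. Hence
$$
Q=\frac{M^2}{R}+\mathcal L\,p(R/A)\qquad\text{a.e.}
$$

Set $\rho=R/A$ and $\mathbf u=(M/R)\mathbf e$. By (4), (11) and Fatou's lemma,
$$
\int\big(\rho|\mathbf u|^2+np(\rho)\big)\,dx=\int Q\,dr\le C(n,\gamma)E_0\qquad\text{for a.e. }t,
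$$
which gives the energy bound. The identities (5) are now (2). By Lemma 2, the Euler equations hold in $\mathbb R^n$ with the prescribed data.

It remains to check that $\mathbf u$ is locally integrable. By (14), $\rho$ has a positive lower bound on each compact subset of $(0,\infty)\times\mathbb R^n$. The energy bound then gives $\mathbf u\in L^2_{loc}$ there. ∎

## 5. The vanishing viscosity solutions

For the data of Theorem 1, the results [CP2, Theorem 1.1] for $\gamma\le3$ and [CS, Theorem 2.2] for all $\gamma>1$ provide entropy solutions with $E(t)\le E_0$ for almost every $t$. These satisfy (2) under the extra condition $\varphi_r(t,0)=0$; see [S, Section 1]. The energy bound alone removes that condition. The argument is a cut-off at the origin, a device also used in [CW].

**Proposition 6.** *Suppose that $(\rho,m)$ has essentially bounded energy and satisfies (2) for those test functions that also obey $\varphi_r(t,0)=0$. Then it satisfies (2) without this restriction, and hence solves the Euler equations in $\mathbb R^n$.*

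*Proof.* Take $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$. Given a test function $\varphi$ for (2) and $0<\delta<1$, put
$$
\psi^\delta(t,r)=r\,\chi(r/\delta)\,\varphi_r(t,0).
$$
At $r=0$, the function $\varphi-\psi^\delta$ has the same value as $\varphi$ and has zero radial derivative. So (2) holds for it.

The functions $\psi^\delta$, $\psi^\delta_t$, $\psi^\delta_r$ and $\psi^\delta/r$ are bounded uniformly in $\delta$. They are supported in $[0,t_*]\times[0,\delta]$ for a fixed $t_*$. The quantities $\rho$, $m$, $m^2/\rho$ and $p(\rho)$, as well as the data, are locally integrable up to $r=0$ with weight $r^{n-1}$. So the contribution of $\psi^\delta$ to (2) tends to zero with $\delta$. Lemma 2 gives the last assertion. ∎
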